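# Design of a time delayed threshold circuit with extensive hyperchaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** A first-order time delayed oscillator is designed whose nonlinearity is a fixed, finite sum of threshold controllers. For every sufficiently large delay $\tau$ it is proved to have an attractor on which every orbit has the same number of positive Lyapunov exponents, and this number is asymptotically proportional to $\tau$. Each positive exponent lies between $0.098/\tau$ and $0.1/\tau$. The dimension of the attractor is of order $\tau$, and its topological entropy tends to a positive constant. The growth in the number of positive exponents is of the largest possible order. The treatment is entirely analytical.

## 1. Introduction

Delayed feedback is one of the simplest sources of high dimensional chaos. A ring made of a nonlinear unit, a delay line and a first-order filter obeys
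$$\dot x(t)=-ax(t)+bF[x(t-\tau)],\qquad a,b>0. \tag{1}$$
For the nonlinearity of Mackey and Glass [1977], Farmer [1982] found numerically that the number of positive Lyapunov exponents and the dimension grow linearly with $\tau$, while the entropy stays nearly constant. This behaviour is now called extensive chaos.

Srinivasan *et al.* [2010] built such a ring around the threshold controller
$$F^*(x;x^*)=\max\{-x^*,\min\{x,x^*\}\}, \tag{2}$$
taking $F=AF^*-Bx$. They observed mono- and double scroll attractors and proposed further thresholds as a way to richer ones. Their computations show the number of positive exponents rising to seven for $\tau>9$, with periodic windows on the way.

Rigorous results are more limited. Chaotic invariant sets of scalar delay equations were constructed by an der Heiden and Walther [1983] and by Lani-Wayda and Walther [1996]. Recently Hénot *et al.* [2026] obtained one for the Mackey–Glass equation, from an orbit homoclinic to a cycle with one unstable multiplier. Anikushin [2023] derived upper bounds, linear in $\tau$, for the Lyapunov dimension of global attractors. Their sharpness is checked at unstable equilibria, which says nothing about the motion that is actually observed.

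Attractors of Smale–Williams type have been found numerically in other delay systems [Kuznetsov & Pikovsky, 2010]. Periodically forced systems can carry several angle doubling chains in one delay line, and so have many positive exponents [Kuptsov & Kuznetsov, 2019, and references therein]. We know of no published proof of Farmer's scaling on an attracting set of a deterministic autonomous delay equation with a fixed nonlinearity.

In this paper we give such a proof for a circuit made of threshold controllers,
$$F(x)=\sum_{k=1}^{n}G_k\,F^*(x-c_k;x_k^*). \tag{3}$$
Rescaling $t$ and $F$, we take $a=b=1$. The state is the segment $x_t\in C[-\tau,0]$, and the variational equation is
$$\dot\xi(t)=-\xi(t)+F'[x(t-\tau)]\,\xi(t-\tau). \tag{4}$$

**Theorem.** *There are a function $F$ of the form (3) and constants $P_0,\tau_0>0$ with the following property. For every $\tau\ge\tau_0$, put*
$$N=\lfloor(\tau+\ln4)/P_0\rfloor .$$
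*Then Eq. (1) has a compact invariant set $\mathcal A$ with an open neighbourhood $U$ such that:*

*(i) Every solution starting in $U$ converges exponentially to a solution in $\mathcal A$, with constants uniform on $U$.*

*(ii) The motion on $\mathcal A$ is a factor of a suspension flow over a product of $N$ Smale–Williams solenoids. It is transitive and has dense periodic orbits.*

*(iii) Every solution starting in $U$ has, after a transient, exactly $N$ positive Lyapunov exponents and one zero exponent, the others being negative. Precisely, the bounded solutions of (4) form a subspace of codimension $N$, and each is a multiple of $\dot x$ plus an exponentially decaying solution. For every other solution, the lower and upper limits of $t^{-1}\ln\|\xi_t\|$ lie in $[0.098/\tau,\ 0.1/\tau]$.*

*(iv) The topological, Hausdorff and box dimensions of $\mathcal A$ lie between $N$ and $14N+1$. Its topological entropy is $\ln2/(7P_0)+O(1/\tau)$.*

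The delay line carries $N$ pulses, and the tail of each pulse performs an angle doubling. The main difficulty is that a chaotic pulse disturbs the timing of the next one, and these disturbances can accumulate along a long train. We pass them through a fourth difference, formed by the thresholds themselves. Their total effect is then small uniformly in $N$.

Several ingredients are borrowed. Exact finite dimensional reduction for step-like feedback is classical [an der Heiden & Walther, 1983; Ivanov & Losson, 1999]. Pulse profiles are described by an equation with advanced argument, as in Yanchuk *et al.* [2019]. Networks were emulated by modulated delay loops in Stelzer and Yanchuk [2020], and Lemma 2 is standard ridge approximation [Pinkus, 1999]. The last step is in the spirit of weakly coupled expanding maps [Bunimovich & Sinai, 1988].

## 2. Circuit realization

We first construct a step function of compact support. Each jump is then replaced by a linear ramp of width $\sigma^2$, where $\sigma$ is small. Each ramp is one controller, so the result has the form (3).

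### 2.1 Crossing a threshold

While $x(t-\tau)$ lies between ramps, the input $u=F[x(t-\tau)]$ is constant and $x=u+Ye^{-t}$. We call this a *segment* with *level* $u$ and *offset* $Y$.

Suppose that $x$ crosses a ramp monotonically, taking the value $c$ at time $t(c)$, and that $F(x)$ changes by $\Delta u$. Let $\langle\cdot\rangle$ denote the average over $c$ in the ramp. One delay later the crossing adds
$$\Delta u\,\big\langle(1-e^{t(c)+\tau-t})_+\big\rangle \tag{5}$$
to $x$. This produces a rounded *corner* between two segments, whose offsets differ by
$$\Delta Y=-\Delta u\,e^{\tau}\langle e^{t(c)}\rangle. \tag{6}$$

A crossing is *regular* if it occurs inside one segment $(u',Y')$. Then $e^{t(c)}=Y'/(c-u')$. Suppose that the jump at $c_*$ is to be crossed regularly downwards on a segment of level $u'$. We place its ramp around $c_*$ so that
$$\langle 1/(c-u')\rangle=1/(c_*-u'), \tag{7}$$
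which is possible by the intermediate value theorem. The ramp then gives exactly the same $\Delta Y$ as the jump.

Put $\delta=\ln4$ and $P=(\tau+\delta)/N$. Pulses are numbered by $m\in\mathbb Z$, and the offsets of pulse $m$ refer to its local time $t-mP$. A crossing in pulse $m-N$ produces a corner in pulse $m$, earlier by $\delta$ in local time. We write $(SY)_m=Y_{m-1}$ and $B=S^N$. In Secs. 2.2 and 2.3 we compute as if all crossings occur as designed. Lemma 1 justifies this.

### 2.2 The tail unit

Label local time by the *position* $r$, where $t=T-\delta r$ and $T$ is large. Thus $r$ increases backwards in time. *Slot* $j$ is the interval $j<r<j+1$, and the *phase* of $r$ is its fractional part.

We define a positive step function $W$. It equals $1$ except on finitely many intervals, called *islands*. Each island lies strictly inside a slot, and the constant value of $W$ on it is its *weight*.

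The data are finitely many *gates*. Gate $i$ has a positive probability vector $(p_{i0},\dots,p_{i8})$, a bias $b_i\in\mathbb R$ and a gain $\kappa_i\ne0$. Give the gates disjoint intervals of phases, called *cells*, inside $(1/3,2/3)$. The islands are as follows.

1. *Delay islands.* Gate $i$ has one island in its cell in each of the slots $1,\dots,8$. The phases of each lie strictly inside those of the preceding one. The weight in slot $8-k$ is $(p_{ik}+\dots+p_{i8})/p_{ik}$.
2. *Gate islands.* Gate $i$ has an island of weight $1+|\kappa_i|$ in its cell in slot 9. One endpoint has the same phase as the lower endpoint of its island in slot 8. The other has a phase above that whole island if $\kappa_i>0$, and below it if $\kappa_i<0$.
3. *Filter islands.* Slots $10,11,12,13$ contain one island each, with weights $5,\ 5/2,\ 5/3,\ 5/4$. The phases of the first strictly contain $[1/3,2/3]$. Those of each later one strictly contain those of its predecessor.
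4. *Balancing island.* One island in a slot $J\ge15$ has its weight chosen so that $\int(W-1)e^{-t}dt=0$. This weight is positive if $J$ is large, because $e^{-t}$ grows by a factor 4 per slot.

Define a decreasing profile $p$ and a step function $f$ by
$$p(t)=\int_t^\infty W(t')e^{-t'}dt',\qquad f[p(t+\delta)]=p(t)+\dot p(t). \tag{8}$$
Where $W$ is constant, $u=p+\dot p$ is constant and $p=u+We^{-t}$. Before the first island and after the last one, $p=e^{-t}$ and $u=0$. Hence $f$ is supported in $(e^{-T},e^{-T+\delta(J+1)})$. Increasing $T$ scales the argument and the values of $f$ by the same factor. We fix $T$ so that $e^{-T+\delta(J+1)}<1/2$ and $|\int f|<1$.

An actual pulse has the same levels as $p$ but different offsets. Call the ratio $\psi=\text{offset}/W$ the *reading* of a segment.

An island endpoint at position $r$ and time $t_r$ has $\Delta u=-\Delta W e^{-t_r}$. It is produced by the threshold that $p$ crosses at position $r-1$. If that crossing is regular, (6) and (7) give
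$$\Delta(\text{offset})=\Delta W\cdot B\psi(r-1). \tag{9}$$
We apply this rule in the direction of increasing $r$. Let $Y_m$ be the offset of pulse $m$ in slot 0, which is its final tail.

**Delay islands.** Both endpoints of such an island read the same segment, so the offset returns to $Y$ beyond it. On an island of weight $1/\lambda$ in slot $j$, the reading is
$$\psi_j=\lambda Y+(1-\lambda)B\psi_{j-1},\qquad\psi_0=Y.$$
With the chosen weights, gate $i$ has $\psi_8=\sum_{k=0}^8p_{ik}B^kY$.

**Gate islands.** Each gate has one threshold that is crossed at a corner, namely at the lower endpoint of its island in slot 8. These are the only irregular crossings. Let $t_*$ be the time of this corner in $p$. Drop the index $i$, and put $\Lambda=1/p_0$ and $\psi=\psi_8$. We centre the ramp of this threshold at $p(t_*)+\sigma be^{-t_*}$.

The corner itself comes from a regular crossing. By (5), in the variable $s=e^{t-t_*}$ its switching times are
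$$s=\omega\,\frac{\Lambda\psi-Y}{\Lambda-1}.$$
Here $\omega=1+O(\sigma^2)$ has mean 1 and a fixed distribution without atoms. Hence the value $p(t_*)+\nu e^{-t_*}$ is crossed when
$$(1+\nu)s=Y+\big\langle[\,\omega(\Lambda\psi-Y)-(\Lambda-1)s\,]_+\big\rangle_\omega . \tag{10}$$
The left side increases with $s$ and the right side does not, so $s$ is unique. Let $\Gamma(Y,\psi)$ be the average of $s$ over the gate's ramp, on which $\nu=\sigma b+O(\sigma^2)$. This function is $C^1$ and homogeneous of degree one. It replaces the reading in (9).

The other endpoint of the gate island reads $Y$. So the island changes the offset by $\kappa B(\Gamma-Y)$, and slot 9 changes it in total by
$$Z_m=\Phi(Y_{m-N},\dots,Y_{m-9N}),$$
$$\Phi(Y^0,\dots,Y^8)=\sum_i\kappa_i\Big[\Gamma_i\Big(Y^0,\sum_kp_{ik}Y^k\Big)-Y^0\Big]. \tag{11}$$

**Filter islands.** Such an island reads the preceding slot on both sides of all its islands. By (9), it changes the offset by $-(W-1)B$ times the change across that slot. The four changes are $-4BZ$, $6B^2Z$, $-4B^3Z$ and $B^4Z$.

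The balancing island reads an empty slot and causes no net change. Thus the offset $X$ on the segment that precedes all islands in time is
$$X=Y+(1-B)^4Z. \tag{12}$$

### 2.3 The pulse unit

To $f$ we add a narrow band of height $H$ on $[1,1+\alpha/H]$ and a band of height $-\beta$ on $[2,3]$. Their ramps are placed by (7) with $u'=0$. This completes $F$. Given a small $\eta_0>0$, we put $P_0=\ln(1/\eta_0)$ and require
$$\frac{\alpha}{1+\alpha/H}-\frac\beta6=4(1-\eta_0),\qquad\int_0^4\frac{F(c)\,dc}{(H-c)^2}=0. \tag{13}$$

These conditions can be met when $H$ is large and then $\eta_0,\sigma$ are small. The first defines $\beta$ as a function of $\alpha$. Then $H^2$ times the integral is close to $24-5\alpha+\int f$, which changes sign on $4.5\le\alpha\le5.1$. We obtain $\alpha$ in this interval and $2<\beta<7$.

The *nominal pulse* is the limit $\eta_0=\sigma=0$, with $X=Y=1$ and no incoming tail. In terms of $e^t$ it runs as follows.

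| $e^t$ | origin of the input | behaviour of $x$ |
|---|---|---|
| just below $1/16$ | rise of the parent pulse | small excursion, returning to $0$ |
| $1/12$ to $1/8$ | fall through $[2,3]$ | decreases to $-\beta/3$ |
| $1/8$ to $1/[4(1+\alpha/H)]$ | input zero | stays negative |
| $1/[4(1+\alpha/H)]$ to $1/4$ | fall through the narrow band | rises to $4$ at level $H$ |
| above $1/4$ | fall through the support of $f$ | equals $p(t)$ |

The rise crosses all ramps on one segment, of level $H$. By (6), its effect on the offset of pulse $m+N$ is a multiple of
$$\int\frac{dF(c)}{c-H}=\int\frac{F(c)\,dc}{(H-c)^2}=0.$$
The temporary excursion that it causes is at most $(13+\int|f|)/(H-4)$. We fix $H$ so large that this is below $e^{-T}/4$. The excursion then meets no threshold.

The two bands are crossed downwards on the segment $x=Xe^{-t}$. By (6) and (13), they add $(1-\eta_0)BX$ to the offset. The tail of the preceding pulse has offset $e^{-P}SY$ in the present local time. Therefore
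$$X=e^{-P}SY+(1-\eta_0)BX. \tag{14}$$
Equations (11), (12) and (14) express $Y_m$ through its $14N$ predecessors. We call this *the recurrence*.

### 2.4 Exactness of the reduction

Call a positive sequence *admissible* if all ratios $Y_m/Y_{m-1}$ and $Y_m/Y_{m-N}$ are within $\varepsilon_0$ of 1.

**Lemma 1.** *There is $\varepsilon_0>0$, depending only on the islands and $H$, such that the following holds for small $\eta_0,\sigma$ and all $P\ge P_0$.*

*(a) Every admissible solution of the recurrence defines a solution of (1), called its pulse train. Pulse $m$ depends in a $C^1$ way, in the supremum norm, on $Y_{m-iN}$ for $0\le i\le15$. Multiplying $Y$ by $e^c$ delays the train by $c$.*

*(b) On any prescribed bounded time interval, a solution starting close enough to a pulse train is itself a pulse train, apart from a fixed number of initial delay intervals.*

*Proof.* (a) Compute all offsets and crossing times from $Y$ by the formulas above, working backwards from each tail. These times prescribe a staircase input one delay later. Integrate $\dot x=-x+\text{input}$ backwards from each tail. By (6) the segments have the computed offsets, and by (14) consecutive pulses join.

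It remains to check that this function has the assumed crossings. Shift pulse $m$ by $\ln Y_m$. As $\varepsilon_0,\eta_0,\sigma\to0$, its corner times and offsets tend to the nominal ones, uniformly in $m$, $\tau$ and $\alpha$. The nominal pulse has three properties:

- Each regular crossing is transversal and interior to its segment.
- Each gate crossing lies at a corner between two falling segments.
- No threshold is met at any other time.

All three persist under small changes. Between pulses the tail lies below all thresholds. Hence the prescribed input equals $F[x(t-\tau)]$. The dependence on $Y$ follows from (5), (9) and (10), and the last assertion follows from homogeneity.

(b) By continuous dependence and Eq. (1), the second solution is $C^1$-close to the train at positive times. It therefore crosses the same ramps monotonically and in the same order. Its input is constant between the resulting corners, so it consists of exact segments with the same levels.

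One delay later, the corners produced by regular crossings have the exact form (5). After one more delay, the gate crossings obey (10). From then on all the offset relations hold. Eliminating the intermediate offsets takes at most 15 further round trips and gives the recurrence. ∎

### 2.5 Choice of the gates

**Lemma 2.** *Let $\phi$ be a smooth function on $\mathbb R^8$ and let $\varepsilon_2>0$. The gates can be chosen so that, for all small $\sigma$, the functions*
$$\sigma^{-1}\Phi(1+\sigma y_1,\dots,1+\sigma y_9)\quad\text{and}\quad\phi(y_2-y_1,\dots,y_9-y_8)$$
*differ by at most $\varepsilon_2$ in the $C^1$ norm on the cube $|y_k|\le50$.*

*Proof.* Put $\chi(\ell)=[\Gamma(1,1+\sigma\ell)-1]/\sigma$. With $\omega=1$ and $\nu=\sigma b$, Eq. (10) has the solution
$$s=\max\Big\{\frac{Y}{1+\sigma b},\ \frac{\psi}{1+\sigma b/\Lambda}\Big\}.$$
The actual $\omega,\nu$ change this by $O(\sigma^2)$. Thus, uniformly on compact sets,
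$$\chi(\ell)\to(\ell-\ell_*)_+-b,\qquad\ell_*=-(1-1/\Lambda)\,b.$$
Any knot $\ell_*$ can be obtained by choosing $b$.

Let $I$ be the indicator that the bracket in (10) is positive. Then
$$\frac{\partial s}{\partial\psi}=\frac{\Lambda\langle\omega I\rangle}{1+\nu+(\Lambda-1)\langle I\rangle}.$$
So $0\le\chi'\le2$ for small $\sigma$, and $\chi'$ converges uniformly away from the knot.

With $v_k=y_{k+1}-y_k$, homogeneity shows that the first function in the lemma equals
$$(1+\sigma y_1)\sum_i\kappa_i\,\chi_i\Big(\frac{\ell_i(v)}{1+\sigma y_1}\Big),\qquad\ell_i(v)=\sum_{k=1}^8(p_{ik}+\dots+p_{i8})v_k .$$
The available linear forms $\ell_i$ fill an open set. Their $k$th powers therefore span the homogeneous polynomials of degree $k$. Approximate $\phi$ in $C^1$ by a polynomial, and write this polynomial as a finite sum of one-variable polynomials in such forms.

Interpolate each of these piecewise linearly on a fine grid, using one gate per knot. A knot to the left of the range supplies the initial slope. One further gate, with its knot to the right of the range, corrects the additive constant.

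Gains at knots in or near the range are of the order of the mesh. At any point, at most one knot per form is within a quarter of the mesh. The $C^1$ error, in the limit $\sigma\to0$, is therefore of the order of the mesh. ∎

We now specify $\phi$. For arbitrary unit complex numbers $\zeta_j$, consider the real sequence
$$a_{7j}+\mathrm i\,a_{7j+1}=1+\zeta_j/100,\qquad a_{7j+2}=\dots=a_{7j+6}=0, \tag{15}$$
and its fifth difference $V_n=\sum_{k=0}^5(-1)^k\binom5k a_{n-k}$.

To within $0.32$, the sequence $V$ repeats the seven distinct integers $1,-5,10,-10,5,-1,0$. Hence the windows $(V_{n-1},\dots,V_{n-8})$ form seven disjoint compact sets, one for each residue of $n$ modulo 7. For $n=7j+7$ and $n=7j+8$, the window determines
$$\zeta=100\,[\,V_{7j}-1+\mathrm i\,(V_{7j+1}+5V_{7j})\,],$$
and this number equals $\zeta_j$.

Near the sets with residues 0 and 1, respectively, put
$$\phi=1+\tfrac1{100}\operatorname{Re}\frac{\zeta^2}{|\zeta|^2},\qquad\phi=\tfrac1{100}\operatorname{Im}\frac{\zeta^2}{|\zeta|^2}.$$
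Near the other five sets put $\phi=0$. Extend $\phi$ smoothly with compact support. The rule $a_n=\phi(V_{n-1},\dots,V_{n-8})$ then preserves the form (15) and gives $\zeta_{j+1}=\zeta_j^2$.

The constants are chosen in this order: $\phi$; the numbers $\varepsilon_1$ and $\varepsilon_2$ of Sec. 3.2; the gates and islands; $T$ and $H$; $\eta_0$ and $\sigma$; and finally $\tau_0$. In particular, $F$ does not depend on $\tau$.

## 3. Dynamics of the Time Delayed System with Threshold Controllers

Take $N$ as in the Theorem, so that $P_0\le P<P_0(1+1/N)$. The symbol $o(1)$ refers to $N\to\infty$ with $F$ fixed.

### 3.1 Locking of the pulse train

Let $\mu\in(0,1]$ solve $e^{-P}/\mu+(1-\eta_0)\mu^{-N}=1$. Put $\eta=e^{-P}/\mu$ and $\rho=\mu^{-N}$. Then $e^{-P}\le\eta\le\eta_0$ and
$$0\le\rho-1=\frac{\eta_0-\eta}{1-\eta_0}\le\frac{\eta_0P_0}{(1-\eta_0)N}\le\frac1N .$$
Let hats denote division of the $m$th term by $\mu^m$. Define the polynomials
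$$h(z)=(1-\rho z^N)^4,\qquad M(z)=\eta z\,h(z),\qquad L(z)=1-\eta z-(1-\eta)z^N,$$
which act on sequences through $z=S$. The recurrence becomes
$$L\hat X=-M\hat Z,\qquad\hat Y=\hat X-h\hat Z,\qquad\hat Z_m=\Phi(\rho\hat Y_{m-N},\dots,\rho^9\hat Y_{m-9N}). \tag{16}$$
The following estimate is what allows $N$ to be arbitrarily large.

**Lemma 3.** *Put $\gamma=N^{-4}$. For large $N$,*
$$\frac{M(z)}{L(z)}=\frac{gz}{1-z}+K(z),\qquad K(z)=\sum_{j\ge1}K_jz^j,$$
*where $0\le g\le N^{-5}$ and*
$$\sum_j|K_j|e^{2\gamma j}\le c\,\eta_0+o(1)$$
*with an absolute constant $c$.*

*Proof.* Write $L=(1-z)L_1$, where $L_1=\eta+(1-\eta)(1+z+\dots+z^{N-1})$. The choice $g=\eta(1-\rho)^4/L_1(1)\le N^{-5}$ removes the pole at $z=1$.

*Large indices.* Clearly $L\neq0$ for $|z|<1$. Let $1\le|z|\le R=\exp(N^{-7/2})$ and $\theta=\arg z$. If $|\theta|\le1/N$, then $\operatorname{Re}L_1\ge N/4$. Otherwise
$$\operatorname{Re}L\ge\eta(1-\cos\theta)-(R^N-1)\ge\eta/(4N^2)$$
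for large $N$. So $K$ is analytic for $|z|\le R$, and it is $O(N^{5/2})$ on $|z|=R$. By Cauchy's estimate, the indices $j>j_0=\lfloor N^{15/4}\rfloor$ contribute $o(1)$ to the weighted sum.

*Small indices.* For $j\le j_0$ we have $e^{2\gamma j}\le2$, and $gj_0=o(1)$. It therefore suffices to bound the first $j_0$ coefficients of
$$\frac ML=\sum_{n\ge1}z^n\,h\,Q^n,\qquad Q=\frac{\eta}{1-(1-\eta)z^N}.$$
Only terms with $n\le j_0$ matter. Let $\|\cdot\|_1$ be the sum of the moduli of the coefficients. It is submultiplicative, and $\|Q\|_1=1$.

As a series in $z^N$, the power $Q^n$ is a negative binomial distribution and hence unimodal. So $\|(1-z^N)Q^n\|_1$ is twice its largest coefficient. That coefficient is $\eta$ for $n=1$. For $n\ge2$, Fourier inversion bounds it by
$$\frac1{2\pi}\int_{-\pi}^{\pi}\Big(1+\frac{4(1-\eta)\sin^2(\theta/2)}{\eta^2}\Big)^{-n/2}d\theta\le\frac{c_1\eta}{\sqrt n},$$
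with an absolute constant $c_1\ge1$. Consequently
$$\|(1-\rho z^N)Q^n\|_1\le 2c_1\eta/\sqrt n+1/N.$$

For $n\le3$ this gives $\|hQ^n\|_1=O(\eta+1/N)$. For $n\ge4$, distribute $Q^n$ among the four factors of $h$ to get
$$\|hQ^n\|_1=O(\eta^4n^{-2}+N^{-4}).$$
The implied constants are absolute. The sum over $n\le j_0$ is $O(\eta)+o(1)$. ∎

By Lemma 3, the first two equations in (16) are solved by
$$\hat Z_m=\sigma C_ma_m,\qquad C_m=C_{m-1}(1-g\sigma a_{m-1}),$$
$$\hat X=C-K\hat Z,\qquad\hat Y=C-(h+K)\hat Z, \tag{17}$$
for any sequence with $|a_m|\le2$ and any $C_0>0$. Here $C$ fixes the overall timing of the train. Since $\hat Y_m/C_m=1+O(\sigma)$, the sequence $Y$ is admissible for small $\sigma$ and large $N$.

### 3.2 Angle doubling

We now impose the third equation in (16). Write $\partial$ for a first variation, and measure variations of the past by $\sup_{j\ge1}e^{-\gamma j}|\partial a_{m-j}|$.

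From (17), $|\ln(C_{m-n}/C_m)|\le4gn\le\gamma n$. The variation of this logarithm is at most $4e^{\gamma n}/N$ times the norm. For $1\le k\le9$ put
$$y_k=\frac{\rho^k\hat Y_{m-kN}/C_m-1}{\sigma}.$$
By (17),
$$y_k=\frac{\rho^kC_{m-kN}/C_m-1}{\sigma}-\rho^k\sum_{n\ge0}(h+K)_n\frac{C_{m-kN-n}}{C_m}\,a_{m-kN-n}.$$
Lemma 3 and the bounds on the ratios of $C$ now give
$$y_k=-[(1-B)^4a]_{m-kN}+O(\eta_0)+o(1),$$
both in value and in derivative, with an absolute implied constant. Thus $y_{k+1}-y_k$ is close to $V_{m-kN}$, where $V=(1-B)^5a$. By homogeneity and Lemma 2, the third equation in (16) reads
$$a_m=\phi(V_{m-N},\dots,V_{m-8N})+\mathcal E(a_{m-1},a_{m-2},\dots). \tag{18}$$
The function $\mathcal E$ and its derivative are bounded by $c_\phi(\varepsilon_2+\eta_0)+o(1)$, where $c_\phi$ depends only on $\phi$. Without $\mathcal E$, the $N$ residue classes of $m$ modulo $N$ are independent copies of the doubling rule.

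Group the indices into *blocks* $7Nj\le m<7N(j+1)$. In each residue class a block has seven entries. We write them as
$$1+\frac{(1+\varepsilon_1e^1)\cos\theta}{100},\quad\frac{(1+\varepsilon_1e^1)\sin\theta}{100},\quad\varepsilon_1e^2,\ \dots,\ \varepsilon_1e^6,$$
where the superscripts are indices. A block is then a point $(\theta,e)\in\mathbb T^N\times[-1,1]^{6N}$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$ and the maximum metric.

A *history* $w=(w^0,w^1,\dots)$ is a sequence of blocks, newest first. Histories form a compact space $\mathcal H$ with the metric
$$D(w,w')=\sup_{i\ge0}q^i\,|w^i-w'^i|,\qquad q=e^{-7N\gamma}<1 .$$
Tangent vectors are bounded sequences, measured in the corresponding weighted norm. We claim that (18) appends a new block
$$\theta_{\rm new}=2\theta+E(w),\qquad e_{\rm new}=E'(w), \tag{19}$$
where $\theta$ belongs to $w^0$. Moreover $E$, $E'$ and their derivatives are bounded by $\varepsilon=0.01$.

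First drop $\mathcal E$. The number $\zeta$ read by $\phi$ is then $(1+\varepsilon_1e^1)\exp(\mathrm i\theta)$ plus $\varepsilon_1$ times a fixed linear function of the variables $e$ in $w^1$. Thus $E'=0$ and $E=O(\varepsilon_1)$ in $C^1$. Fix $\varepsilon_1$ small.

Now restore $\mathcal E$, and let $\varepsilon_3$ bound it and its derivative. Compute the new entries one at a time. By induction, their windows stay in the neighbourhoods on which $\phi$ was specified. There the main term of (18) depends only on $w^0$ and $w^1$.

Let $c_2$ bound the derivatives, with respect to $w$, of the old entries and of the main term, in the norms above. It does not depend on $N$. If the entries computed so far have derivatives at most $c_2+1$, the next one has derivative at most $c_2+\varepsilon_3(c_2+1)\le c_2+1$. So every new entry differs from its unperturbed value by $O(\varepsilon_3)$ in $C^1$, uniformly in $N$. This changes $E$ and $E'$ by $O(\varepsilon_3/\varepsilon_1)$. Small $\varepsilon_2,\eta_0$ and large $N$ prove the claim.

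Let $\Sigma$ be the set of sequences $(\vartheta_j)_{j\in\mathbb Z}$ in $\mathbb T^N$ with $\vartheta_{j+1}=2\vartheta_j$. With the shift, $\Sigma$ is a product of $N$ solenoids. It is transitive, has dense periodic points, and has entropy $N\ln2$.

**Lemma 4.** *The map (19) of $\mathcal H$ has the following properties.*

*(a) Its complete orbits form a system conjugate to $\Sigma$, with $|\theta_j-\vartheta_j|\le\varepsilon$.*

*(b) Every forward orbit $w_j$ satisfies $D(w_j,\bar w_j)\le\pi q^j$ for some complete orbit $\bar w_j$.*

*(c) Along every forward orbit, the tangent vectors in a subspace of codimension $N$ contract by a factor at most $q$ per step. Every other vector eventually has $\|\partial w_j\|=|\partial\theta_j|$, and then grows by a factor in $[1.99,2.01]$ per step.*

*Proof.* (a) An orbit stays within $\varepsilon$ of $\vartheta\in\Sigma$ exactly when
$$\theta_j=\vartheta_j-\sum_{i\ge0}2^{-i-1}E(w_{j+i}),\qquad e_{j+1}=E'(w_j). \tag{20}$$
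For given $\vartheta$, the right sides define a contraction in the supremum metric, so there is exactly one solution. Conversely, the first equation assigns to each complete orbit an element of $\Sigma$, and does so continuously. A continuous bijection of compact metric spaces is a homeomorphism.

(b) Define $\vartheta_j$ for $j\ge0$ by (20), extend it backwards, and take the corresponding $\bar w$. Put $d_j=|\theta_j-\bar\theta_j|\le2\varepsilon$ and $D_j=D(w_j,\bar w_j)$. Since $\varepsilon\le q$,
$$D_{j+1}=\max\{d_{j+1},qD_j\},\qquad|d_{j+1}-2d_j|\le\varepsilon D_j .$$
If $d_j=D_j>0$ at some step, this equality persists and $d_j$ grows geometrically. That is impossible, so $D_{j+1}\le qD_j$ for all $j$.

(c) The same two relations hold for tangent vectors and give the stated alternative. The contracting vectors are exactly the bounded ones, so they form a subspace. Prescribe all components of $\partial w_0$ except $\partial\theta_0$. The linearization of (20) for $j\ge0$, with $\partial\vartheta=0$, is a contraction. Hence exactly one $\partial\theta_0\in\mathbb R^N$ gives a bounded solution. ∎

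### 3.3 The attractor

By (17) and Lemma 1, each complete orbit of (19) and each $C_0>0$ give a pulse train defined for all time. Changing $C_0$ shifts this train in time. Let $\mathcal A$ be the set of all states $x_t$ of these trains.

Pulse $m$ occurs at time $mP+\ln Y_m$, so a block lasts
$$7NP+\ln(Y_{7N(j+1)}/Y_{7Nj})=7\tau+O(1). \tag{21}$$
This duration is a continuous function on $\Sigma$. Thus $\mathcal A$ is a continuous equivariant image of the suspension with this roof function. It is compact and invariant, and (ii) follows.

To prove (i), we must show that nearby solutions also have the form (17).

**Lemma 5.** *Let $LX=-MZ$ on a sufficiently long interval of indices. Apart from an initial part of length $O(N)$, one can write*
$$X=C-K\tilde Z,\qquad\tilde Z=Z,\qquad C_m-C_{m-1}=-g\tilde Z_{m-1}.$$
*Here $\tilde Z$ vanishes far in the past. The sequence $C$ also vanishes there if $\rho\ne1$, and is constant if $\rho=1$. The earlier values of $C$ and $\tilde Z$ depend linearly on finitely many values of $X$ and $Z$.*

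*Proof.* A common zero of $L$ and $M$ satisfies $\rho z^N=1$, and hence $\eta z=1-(1-\eta)/\rho>0$. The only positive zero of $L$ is 1. So $L$ and $M$ are coprime if $\rho\ne1$.

In that case choose polynomials with $U_1L+U_2M=1$, and put $\Xi=U_2X-U_1Z$. Then $X=M\Xi$ and $Z=-L\Xi$. Replace $\Xi$ by zero before a fixed index, and define $\tilde X,\tilde Z$ by the same two formulas. They vanish far in the past and satisfy $L\tilde X=-M\tilde Z$. Hence $\tilde X=-(M/L)\tilde Z$, which is the required form by Lemma 3.

If $\rho=1$, then $g=0$. Put $M_1=M/(1-z)$. The sequence $L_1X+M_1Z$ is constant, and we make it zero by subtracting a constant $C$ from $X$. The polynomials $L_1,M_1$ are coprime, and the same argument applies to them. ∎

Consider a solution starting close to a train in $\mathcal A$. By Lemma 1(b), it follows the recurrence on a long interval of indices. Apply Lemma 5 to the differences of the two sequences $\hat X$ and of the two sequences $\hat Z$, and add the result to the representation (17) of the reference train.

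This represents the perturbed solution in the form (17). Its past values $a_m$ are uniformly close to those of the reference train. The reference history has $|e|\le\varepsilon$, so the perturbed history lies in $\mathcal H$, with $|e|\le1/2$.

The forward orbit of this history gives an admissible solution of the recurrence for all later indices. Its pulse train agrees with the perturbed solution on a delay interval, and therefore forever. By compactness, this works with a common transient on a neighbourhood $U$ of $\mathcal A$.

By Lemma 4(b), the history approaches a complete orbit $\bar w$ exponentially. By (17), $\ln(C_m/\bar C_m)$ then converges exponentially. We choose $\bar C_0$ so that its limit is zero. Then $Y_m/\bar Y_m\to1$ exponentially, and Lemma 1(a) gives (i).

### 3.4 Lyapunov exponents and hyperchaotic regime

A pulse train meets the break points of $F$ only at isolated times. By dominated convergence, the solution is differentiable with respect to its initial state along such a train, and the derivative solves (4).

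Each $Y_m$ is obtained by evaluating $x$ at a time in the tail of pulse $m$. So the construction of Sec. 3.3 can be differentiated. It assigns linearly to each solution $\xi$ of (4) a variation $(\partial\ln C,\partial w)$, and after a transient $\xi$ is the corresponding variation of the train. Conversely, each such variation gives a solution of (4) after a transient.

By (17), $\partial\ln C$ changes during block $j$ by $O(N^{-4})\|\partial w_j\|$. Lemma 4(c) leaves two cases.

*Suppose that $\partial w_j$ contracts.* Then $\partial\ln C$ converges exponentially to a constant $c$. Scaling $Y$ is a time shift, so $\xi+c\dot x$ decays exponentially. The solution $\dot x$ itself is bounded and does not decay.

*Suppose that $\partial w_j$ grows.* Summing a geometric series gives
$$|\partial\ln C|\le\text{const}+O(N^{-4})\|\partial w_j\|$$
during block $j$. By Lemma 1(a), $\xi$ is at most a constant times $\|\partial w_j\|$ there.

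For the reverse bound, differentiate $a_m=\hat Z_m/(\sigma C_m)$ and use (11):
$$|\partial a_m|\le\text{const}\cdot\max_{1\le k\le9}|\partial\ln Y_{m-kN}|+2|\partial\ln C_m| .$$
For large $N$ and $j$, the last term is a small fraction of $|\partial\theta_j|=\|\partial w_j\|$. Also, $|\partial\ln Y_m|$ is bounded by a constant times $|\xi|$ at a time in the tail of pulse $m$. Thus $\|\partial w_j\|$ is at most a constant times the maximum of $|\xi|$ over blocks $j-2$, $j-1$ and $j$. By Gronwall's inequality, that maximum is at most a constant times $\|\xi_t\|$ at any time $t$ in block $j-3$.

So $\|\xi_t\|$ and $\|\partial w_j\|$ have the same lower and upper growth rates. By (21), these lie between
$$\frac{\ln1.99}{7\tau+O(1)}\qquad\text{and}\qquad\frac{\ln2.01}{7\tau+O(1)}.$$
For large $\tau$, both numbers belong to $[0.098/\tau,\ 0.1/\tau]$.

The bounded solutions of (4) are the preimage of the contracting subspace, so they have codimension at most $N$. Varying only the newest angles of a history gives an $N$-dimensional space of solutions whose nonzero members all grow. The codimension is therefore exactly $N$, which proves (iii).

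### 3.5 Entropy and dimension

A train determines its sequence $Y$ up to a constant factor and a shift of the index. Through (11), it determines
$$\frac{Z_m}{\sigma Y_m}=a_m+O(\sigma).$$
These numbers consist of $N$ values near 1 followed by $6N$ values near 0, repeated periodically. So they locate the blocks.

If two trains coincide, their angles $\vartheta_j$ therefore differ by at most $2\varepsilon+O(\sigma)<1$ for all $j$. Since doubling is expansive, the angles are equal. The shift flow on the complete trains is thus conjugate to the suspension of Sec. 3.3.

The semiflow on $\mathcal A$ has the same topological entropy as this flow, because any bounded piece of a train is determined continuously by an earlier state. The entropy of a suspended measure is that of the base divided by the mean roof [Abramov, 1959]. The variational principle and (21) give
$$h_{\rm top}=\frac{N\ln2}{7\tau+O(1)}=\frac{\ln2}{7P_0}+O(1/\tau).$$

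For the lower bound on dimension, take $\vartheta_j=2^j\vartheta_0$ for $j\in\mathbb Z$, with $\vartheta_0\in[0,1]^N$. Map $\vartheta_0$ to the state of its train at time $T+\ln Y_0$. This map is continuous. The state determines $Y_m/Y_0$ for $m\ge0$. By the argument above, it then determines $\vartheta_j$ for $j\ge2$, and hence $\vartheta_0$. So $\mathcal A$ contains a homeomorphic copy of an $N$-cube.

For the upper bound, every state in $\mathcal A$ is a Lipschitz function of $14N$ earlier values of $Y$, normalized by scaling, and of one bounded time variable. Its box dimension is therefore at most $14N+1$. Topological dimension is at most Hausdorff dimension, which is at most box dimension. This proves (iv) and completes the proof of the Theorem. ∎

## 4. Optimality of the Scaling

Linear upper bounds are known in a finer form [Anikushin, 2023]. The following short version shows that the orders in the Theorem cannot be improved for any circuit with bounded slopes.

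Let $|F'|\le F_1$. Over one delay interval, (4) acts on $\mathbb R\times L^2(0,\tau)$ by
$$\xi(t)=e^{-t}\xi(0)+\int_0^te^{-(t-s)}F'[x(s-\tau)]\,\xi(s-\tau)\,ds .$$
Integrating the squared kernels bounds the squared Hilbert–Schmidt norm of this operator by
$$\Theta=1+F_1^2(2\tau+1)/4 .$$
By the arithmetic–geometric mean inequality, the product of its $k$ largest singular values is at most $(\Theta/k)^{k/2}$. Hence the Lyapunov exponents satisfy
$$\lambda_1+\dots+\lambda_k\le\frac{k}{2\tau}\ln\frac\Theta k .$$
There are thus at most $\Theta=O(\tau)$ positive exponents, and their sum is at most $\Theta/(2e\tau)=O(1)$. The attractor $\mathcal A$ attains both orders along every orbit.

## 5. Conclusion

A single time delayed circuit with finitely many threshold controllers has been shown to possess a hyperchaotic attractor for every large delay. One positive exponent is added each time the delay increases by $P_0$. The count holds for every orbit in an open set, and the attractor contains no stable periodic orbit at any large delay. This establishes, for a designed nonlinearity, the growth of hyperchaos seen numerically by Farmer and by Srinivasan *et al.*

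The result has limits. The attractor is not global, since the origin is stable. The number of controllers is finite but has not been estimated. The proof uses exact tuning, and no component tolerances are claimed. It does not address the number of scrolls, or whether the three-segment characteristic $AF^*-Bx$ itself has extensive attractors.
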